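\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bs}{\mathbb{S}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vep}{\varepsilon}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\ct}{\mathcal{T}}

\title{Spectral disjointness of powers for generalized Morse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the dynamical system of a non-periodic generalized Morse sequence whose blocks have bounded lengths. We find all pairs $r<s$ for which the images of the continuous part of its spectral type under $z\mapsto z^r$ and $z\mapsto z^s$ fail to be mutually singular. The ratio $s/r$ must be an integer, and a tail of the sequence must have the spectral measure of a substitution of length $s/r$, possibly twisted by a sign. For blocks of arbitrary lengths, the same restriction applies to every continuous stabilizing sequence. Boundedness is the optimal condition on the lengths: for any unbounded sequence of lengths, every subgroup of $\Q_{>0}$ is the set of exceptional ratios of some Morse system with singular spectrum.
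\end{abstract}

\section{Introduction}
This article is about the 0-1 sequences which Keane \cite{Ke} built from products of blocks. For two blocks $B,C$ of $0$s and $1$s, the block $B\times C$ has length $|B||C|$ and is given by $(B\times C)(j+k|B|)=B(j)+C(k)$ mod~$2$. A {\em generalized Morse sequence} is an infinite product
$$
x=b^0\times b^1\times\ldots,
$$
where $b^t$ has length $p_t\geq2$ and begins with $0$. We regard the blocks as part of the data and write
$$
q_t=p_0\cdots p_{t-1},\qquad c_t=b^0\times\ldots\times b^{t-1},\qquad x_t=b^t\times b^{t+1}\times\ldots
$$
The sequences $x_t$ are the {\em tails} of $x$. The {\em spectral measure} $\sigma=\sigma_x$ on the circle $\bs$ is defined by
$$
\hs(k)=\int z^k\,d\sigma=\lim_{N\to\infty}\frac1N\sum_{0\le n<N}(-1)^{x(n)+x(n+k)},\qquad k\geq0,
$$
and $x$ is called {\em continuous} if $\sigma$ has no atoms. In that case the shift $T$ on the orbit closure of $x$ is strictly ergodic, and it is isomorphic to a two-point extension of the $(q_t)$-odometer. Its eigenvalues form the group $\Lambda=\bigcup_t\{z:z^{q_t}=1\}$, and the continuous part of its maximal spectral type is
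$$
\ts=\sigma\ast\delta_\Lambda,
$$
where $\delta_\Lambda$ is a probability measure on $\Lambda$ charging every point; see \cite{Ke}, \cite{Kw}, \cite{Qu}. The image of a measure $\nu$ under $z\mapsto z^r$ is denoted by $\nu^{(r)}$. Thus $\ts^{(r)}$ is the continuous part of the spectral type of $T^r$.

El Abdalaoui, Kasjan and Lema\'nczyk \cite{AKL} proved that $\ts^{(r)}\perp\ts^{(s)}$ whenever $s/r$ is not a power of $2$, provided that $x$ is {\em of Thue-Morse type}, which means that $(b^t)$ contains arbitrarily long runs of the block $01$. Their proof rests on the $2$-adic valuations of the Fourier coefficients of the Thue-Morse measure. For rank-one systems, results of this kind are due to Bourgain \cite{Bo} and to El Abdalaoui, Lema\'nczyk and de la Rue \cite{ALR}. Ferenczi, Ku\l aga-Przymus, Lema\'nczyk and Mauduit \cite{FKLM} treated bijective substitutions and some regular Morse sequences by showing that large prime powers are disjoint relative to the odometer. This concerns joinings, and it does not give singularity of the spectral types.

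These works were motivated by Sarnak's conjecture on orthogonality to the M\"obius function; see also \cite{Ve} and Mauduit's question \cite[Question 10]{FKL}. For generalized Morse systems, the Cauchy-Schwarz inequality on blocks of length $q_t$ reduces that conjecture to the vanishing of the two-point correlations of the M\"obius function in residue classes, which has recently been announced in \cite{OA1}. That argument gives no information on the measures $\ts^{(r)}$, and these measures are our subject.

We now describe the results. For a block $D$, put $D_1=D$ and $D_{-1}(j)=D(j)+j$ mod~$2$. Let $m\geq2$ and $\vep=\pm1$, with $\vep=1$ if $m$ is even. We say that a generalized Morse sequence is {\em of type $(m,\vep)$} if it has the same spectral measure as
$$
D\times D_\vep\times D\times D_\vep\times\ldots
$$
for some block $D$ of length $m$ beginning with $0$. For $\vep=1$, this product is the fixed point of a substitution of length $m$.

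The main result, Proposition~\ref{bounded}, solves the problem for all non-periodic $x$ with $\sup_tp_t<\infty$. {\em For $r<s$, the measures $\ts^{(r)}$ and $\ts^{(s)}$ are mutually singular unless $m=s/r$ is an integer and, for some $t$, either $x_t$ is of type $(m,1)$, or $x_t$ is of type $(m,-1)$ and $r/\gcd(r,q_t)$ is even. In these exceptional cases the two measures are equivalent.} For example, if all $p_t=2$ (the Kakutani sequences), the only exceptions are $s=2^kr$, where $k$ is an eventual period of $(b^t)$.

We also allow a rotation of one of the measures. Write $\mu\approx\nu$ if $\mu\not\perp\nu\ast\delta_w$ for some $w\in\bs$, and put
$$
\Gamma(x)=\{s/r:\ r,s\geq1,\ \ts^{(r)}\approx\ts^{(s)}\}.
$$
This is always a subgroup of $\Q_{>0}$. Following \cite{ALR} and \cite{AKL}, we call $y=\beta^0\times\beta^1\times\ldots$ a {\em stabilizing sequence} of $x$ if there are $t_i\to\infty$ with $b^{t_i+j}=\beta^j$ for $0\leq j\leq i$. Proposition~\ref{stab} makes no assumption on the lengths of the blocks of $x$ or of $y$. {\em If $x$ has a continuous stabilizing sequence $y$, then every $m>1$ in $\Gamma(x)$ is an integer such that a tail of $y$ is of type $(m,\pm1)$.} The theorem of \cite{AKL} follows on taking for $y$ the Thue-Morse sequence.

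One might hope that $\ts^{(r)}\perp\ts^{(s)}$ for all continuous $x$ when neither of $r,s$ divides the other. By Guenais \cite{Gu}, the flat polynomials announced in \cite{OA2} give a counterexample with a Lebesgue component. Without using these, we show in Proposition~\ref{unbounded} that the statement fails also for singular spectrum, and for every unbounded sequence of lengths. {\em If $(p_t)$ is unbounded, then every subgroup of $\Q_{>0}$ equals $\Gamma(x)$ for some continuous $x$ with these lengths and with singular $\sigma_x$.} We do not give a rule for computing $\Gamma(x)$ for an individual sequence with unbounded lengths.

The article is organized as follows. In Section~\ref{s2}, non-singularity is turned into an exact identity $\sigma_y^{(r)}=\sigma_y^{(s)}\ast\delta_w$ for the stabilizing sequences $y$. Section~\ref{s3} provides the two tools which replace the $2$-adic computation: linear relations between Riesz products give functional equations of Mahler type, and most such equations are impossible. In Section~\ref{s4} we find what the exact identity implies for an arbitrary continuous sequence. Bounded lengths are treated in Section~\ref{s5}, and unbounded lengths in Section~\ref{s6}.

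\section{Riesz products and a criterion for mutual singularity}\label{s2}
For a measure $\nu$ on $\bs$ and $d\geq1$, let $L_d\nu$ be its lift under $z\mapsto z^d$. Its Fourier transform equals $\widehat\nu(n)$ at $dn$ and vanishes outside $d\Z$. For a Laurent polynomial $f=\sum f_jz^j$, put $\Pi_df=\sum f_{dj}z^j$. Comparing Fourier coefficients gives $L_dL_{d'}=L_{dd'}$ and
\beq\label{rules}
\begin{aligned}
L_d(f\nu)&=f(z^d)L_d\nu,&(L_d\nu)\ast\delta_w&=L_d(\nu\ast\delta_{w^d}),\\
(fL_d\nu)^{(d)}&=(\Pi_df)\nu,& L_d(\nu^{(d)})&=\frac1d\sum_{\zeta^d=1}\nu\ast\delta_\zeta.
\end{aligned}
\eeq
Equivalence of measures is denoted by $\equiv$.

For a block $B$ of length $q$ and $0\leq j\leq q$, set
$$
P_B(z)=\sum_{0\le a<q}(-1)^{B(a)}z^a,\qquad C_B(j)=\sum_{0\leq a<q-j}(-1)^{B(a)+B(a+j)},
$$
$$
R_B(z)=\frac1qP_B(z)P_B(1/z)=\frac1q\sum_{|j|<q}C_B(|j|)z^j.
$$
Then $R_{B\times C}(z)=R_B(z)R_C(z^q)$. It is classical (see \cite{Gu}, \cite{Qu}) that $\sigma_x$ is the weak limit of the measures with densities $R_{c_t}$. Hence
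\beq\label{cut}
\sigma_{B\times y}=R_BL_q\sigma_y,\qquad \sigma_{B\times y}^{(q)}=\sigma_y.
\eeq
We write $\sigma_t=\sigma_{x_t}=\sigma^{(q_t)}$. For any probability measure $\nu$ we have
\beq\label{coef}
q\,\widehat{R_BL_q\nu}(n)=C_B(n)+C_B(q-n)\widehat\nu(1),\qquad 0\leq n\leq q.
\eeq
Since $|C_B(q-n)|\leq n$, it follows that
\beq\label{conv}
R_{c_t}L_{q_t}\nu_t\to\sigma_x\ \mbox{ weakly, for arbitrary probability measures }\nu_t.
\eeq

A probability measure is {\em $\Lambda$-ergodic} if every $\Lambda$-invariant Borel set has measure $0$ or $1$. The next lemma belongs to the theory of $g$-measures (cf.\ \cite{Ke2}).

\begin{Lemma}\label{tail}
For every $\varphi\in L^1(\sigma)$, we have $E(\varphi\mid z^{q_t})\to\int\varphi\,d\sigma$ in $L^1(\sigma)$. The measure $\sigma$ is $\Lambda$-ergodic. If it has an atom, then $|\hs_t(1)|\to1$.
\end{Lemma}
\begin{proof}
By (\ref{rules}) and (\ref{cut}), for $0\leq n\leq q_t$,
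$$
E(z^n\mid z^{q_t})=\frac1{q_t}\big(C_{c_t}(n)+C_{c_t}(q_t-n)z^{q_t}\big).
$$
By (\ref{coef}), this is within $2n/q_t$ of $\hs(n)$. Conjugation and the density of Laurent polynomials give the first assertion. The second follows, since the indicator of a $\Lambda$-invariant set is a function of $z^{q_t}$ for every $t$. If $z_0$ is an atom, then $\sigma_t(\{z_0^{q_t}\})\to\sigma(z_0\Lambda)=1$, which gives the third.
\end{proof}

Two $\Lambda$-ergodic measures which are not mutually singular have the same $\Lambda$-invariant null sets. A set $A$ is null for $\mu\ast\delta_\Lambda$ exactly when $\mu(\Lambda A)=0$. Therefore
\beq\label{dich}
\mu,\nu\ \mbox{ $\Lambda$-ergodic and }\ \mu\not\perp\nu\quad\Longrightarrow\quad\mu\ast\delta_\Lambda\equiv\nu\ast\delta_\Lambda.
\eeq

\begin{Lemma}\label{group}
The conditions $\sigma^{(r)}\approx\sigma^{(s)}$ and $\ts^{(r)}\approx\ts^{(s)}$ are equivalent and depend only on $s/r$. The set $\Gamma(x)$ is a subgroup of $\Q_{>0}$.
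\end{Lemma}
\begin{proof}
The equivalence holds because $\ts^{(r)}$ is a countable combination of rotations of $\sigma^{(r)}$. Clearly $\mu\approx\nu$ implies $\mu^{(d)}\approx\nu^{(d)}$, and the converse follows on applying $L_d$ and the last formula in (\ref{rules}). So only $s/r$ matters. All rotations of the measures $\sigma^{(r)}$ are $\Lambda$-ergodic, so by (\ref{dich}) the relation $\approx$ is an equivalence relation among them. If $s/r,s'/r'\in\Gamma(x)$, then $\sigma^{(rr')}\approx\sigma^{(sr')}\approx\sigma^{(ss')}$.
\end{proof}

The following is a form of the weak limit criterion used in \cite{ALR} and \cite{AKL}.

\begin{Lemma}\label{limit}
If $\sigma^{(r)}\not\perp\sigma^{(s)}\ast\delta_w$, then $\hs_t(rn)-w^{nq_t}\hs_t(sn)\to0$ for each $n\in\Z$. Moreover, every stabilizing sequence $y$ of $x$ satisfies $\sigma_y^{(r)}=\sigma_y^{(s)}\ast\delta_{w'}$ for some $w'\in\bs$.
\end{Lemma}
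\begin{proof}
Let $\rho$ be a probability measure absolutely continuous with respect to both measures. Then $\rho=(\varphi\sigma)^{(r)}=(\psi\sigma)^{(s)}\ast\delta_w$ for some probability densities $\varphi,\psi$. By Lemma~\ref{tail}, $\widehat\rho(nq_t)$ equals both $\hs_t(rn)+o(1)$ and $w^{nq_t}\hs_t(sn)+o(1)$. For the second assertion, note that $\sigma_{t_i}\to\sigma_y$ by (\ref{conv}), and let $w'$ be a limit point of $w^{q_{t_i}}$.
\end{proof}

\section{Linear relations between Riesz products. A functional equation}\label{s3}
For a non-zero rational function $f$, let $\langle f\rangle\in1+z\C[[z]]$ be $f$ divided by the lowest term of its Laurent expansion at $0$. The map $f\mapsto\langle f\rangle$ is multiplicative. The proof of the next lemma uses a shortest relation, as in Dedekind's lemma on the independence of characters.

\begin{Lemma}\label{relation}
Let $I,J$ be disjoint non-empty finite sets. For $i\in I\cup J$, let $\mu_i$ be a probability measure and $F_i$ a formal power series. Assume that for every $t$,
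$$
\mu_i=A_{i,t}L_{q_t}\mu_{i,t},\qquad\langle A_{i,t}\rangle=F_i\ \bmod z^{q_t},
$$
where $A_{i,t}$ is a Laurent polynomial and $\mu_{i,t}$ is a continuous measure. If the averages of the $\mu_i$ over $I$ and over $J$ are equal, then $F_j/F_i$ is rational for some $i\in I$, $j\in J$.
\end{Lemma}
\begin{proof}
A non-zero Laurent polynomial has finitely many zeros. So the continuous complex measures form a torsion-free $\C[z,z^{-1}]$-module, which embeds in a vector space over $\C(z)$. In this space, the spans of $(\mu_i)_{i\in I}$ and $(\mu_j)_{j\in J}$ have a non-zero common element. Extract a basis from each family, and take a minimal dependent subfamily $(\mu_k)_{k\in K}$ of the two bases together. Then $K$ contains some $i\in I$ and some $j\in J$. The relation $\sum_Kf_k\mu_k=0$ is unique up to a factor in $\C(z)$, and all $f_k\neq0$. We may take the $f_k$ to be Laurent polynomials.

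Fix $t$, put $q=q_t$, and write $f_kA_{k,t}=\sum_{0\leq a<q}z^ag_{k,a}(z^q)$. Then
$$
\sum_{0\leq a<q}z^aL_q\Big(\sum_{k\in K}g_{k,a}\mu_{k,t}\Big)=0.
$$
The Fourier transforms of these $q$ summands are supported on different residue classes mod $q$, so each summand vanishes. That is,
$$
\sum_{k\in K}\frac{g_{k,a}(z^q)}{A_{k,t}(z)}\,\mu_k=0
$$
for every $a$. Choose $a$ for which this relation is non-trivial. By uniqueness, $f_iA_{i,t}/(f_jA_{j,t})$ is a rational function of $z^q$. Hence $\langle f_i/f_j\rangle F_i/F_j=1$ mod $z^{q_t}$. Letting $t\to\infty$, we get $F_j/F_i=\langle f_i/f_j\rangle$.
\end{proof}

We attach to $x$ the power series
$$
F(z)=\prod_{t\geq0}\langle R_{b^t}\rangle(z^{q_t}).
$$
Let $F_t$ be the series attached to $x_t$, and put $A_t=\langle R_{c_t}\rangle$. This is a polynomial of degree $2(q_t-1)$, and
\beq\label{Ft}
F(z)=A_t(z)F_t(z^{q_t}).
\eeq
If $B(0)=0$, then $\langle R_B\rangle=P_BP_B^*$, where $P_B^*(z)=\langle P_B(1/z)\rangle$. So $F$ is a product of two power series with coefficients $\pm1$. It is holomorphic in the unit disc, and its $n$th coefficient is an integer of modulus at most $n+1$. We will use the fact that a power series $h$ is rational as soon as $h(z^d)$ is.

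\begin{Lemma}\label{mahler}
Let $x$ be continuous, $r,s\geq1$ and $\xi,\xi'\in\bs$. If $F(\xi z^r)/F(\xi'z^s)$ is rational, then one of $r,s$ divides the other.
\end{Lemma}
\begin{proof}
Suppose not. After dividing by $\gcd(r,s)$, we may assume that $1<r<s$ are coprime. After rotating $z$, we may assume that $\xi=\xi'$. Put
$$
G(z)=F(\xi z),\qquad h_t(z)=F_t(\xi^{q_t}z^r)/F_t(\xi^{q_t}z^s).
$$
By (\ref{Ft}),
\beq\label{ht}
\frac{G(z^r)}{G(z^s)}=h_0(z)=\frac{A_t(\xi z^r)}{A_t(\xi z^s)}\,h_t(z^{q_t}).
\eeq
Thus every $h_t$ is rational, and we are free to replace $x$ by a tail.

We first show that $G$ has finitely many zeros in the disc. Choose $0<\rho<1$ so that $h_0$ has no zeros or poles in $\rho<|z|<1$. In this annulus, $G(z^s)=0$ if and only if $G(z^r)=0$. Let $k\geq1$ and $\rho<|v|^{s^k}<1$. Using the points $z=v^{r^js^{k-1-j}}$, $0\leq j<k$, we find that
$$
G(v^{s^k})=0\iff G(v^{r^k})=0.
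$$
The right-hand condition is unchanged when $v$ is multiplied by an $r^k$th root of unity. Since $\gcd(r,s)=1$, the zero set of $G$ in the annulus is invariant under all $r^k$th roots of unity, for every $k$. As $r>1$ and zeros are isolated, this set is empty. This proves the claim.

If $R_{b^t}$ has a zero outside $\bs$, then by the symmetry $z\mapsto1/z$ it has one in the punctured disc, and this gives $q_t$ zeros of $F$. So, after passing to a tail, all zeros of all $P_{b^t}$ lie on $\bs$. These polynomials are real, whence $P^*_{b^t}=P_{b^t}$ and
\beq\label{square}
F(z)=X(z)^2,\qquad X(z)=\sum_{n\geq0}(-1)^{x(n)}z^n.
\eeq
By (\ref{ht}), the finite set of zeros and poles of $h_0$ in $\C\setminus\bs$ is now invariant under the $q_t$th roots of unity for every $t$. Since $h_0(0)=1$, this set is empty. Hence
$$
\frac{zh_0'(z)}{h_0(z)}=\sum_{n\geq1}u(n)z^n,
$$
where $u$ is a trigonometric polynomial, that is, a finite linear combination of sequences $(\alpha^n)$ with $|\alpha|=1$.

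Write $zG'(z)/G(z)=\sum_{n\geq1}a(n)z^n$, and let $a$ vanish at non-integers. Then $u(sn)=ra(sn/r)-sa(n)$. Iteration of this identity terminates, because $r>1$ is coprime to $s$, and it gives
$$
a(n)=-\frac1s\sum_{j\geq0:\ r^j\mid n}\Big(\frac rs\Big)^ju\Big(\frac{s^{j+1}n}{r^j}\Big).
$$
The $j$th term, extended by zero when $r^j\nmid n$, is a trigonometric polynomial in $n$ of size $O((r/s)^j)$. So $a'(n):=\xi^{-n}a(n)$ is a uniform limit of trigonometric polynomials. In particular, there is $N\geq1$ with $|a'(n+N)-a'(n)|<1$ for all $n\geq1$. But the $a'(n)$ are the coefficients of $zF'/F$, and these are integers. They are therefore periodic, and $X'/X=F'/(2F)$ is rational.

It follows that $X$ continues analytically across an arc of $\bs$. By Szeg\H o's theorem \cite{Sz}, a power series with finitely many distinct coefficients which has such a continuation has eventually periodic coefficients. Thus $x$ is eventually periodic by (\ref{square}), and $\sigma$ is atomic, a contradiction.
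\end{proof}

\section{Generalized Morse sequences having a continuous stabilizing sequence}\label{s4}
We now study the identity produced by Lemma~\ref{limit}. In the next three lemmas, $x$ is continuous, $r<s$ are coprime, and
\beq\label{exact}
\sigma^{(r)}=\sigma^{(s)}\ast\delta_w.
\eeq

\begin{Lemma}\label{r1}
We have $r=1$ and $w=\pm1$, and $F(z)/F(wz^s)$ is rational.
\end{Lemma}
\begin{proof}
Applying $L_{rs}$ to (\ref{exact}) gives
$$
\frac1r\sum_{\zeta^r=1}L_s(\sigma\ast\delta_\zeta)=\frac1s\sum_{v^s=w}L_r(\sigma\ast\delta_v).
$$
By (\ref{rules}) and (\ref{cut}),
$$
L_s(\sigma\ast\delta_\zeta)=R_{c_t}(\bar\zeta z^s)\,L_{q_t}L_s(\sigma_t\ast\delta_{\zeta^{q_t}}),
$$
and similarly on the other side. By Lemma~\ref{relation}, some $F(\bar vz^r)/F(\bar\zeta z^s)$ is rational. Lemma~\ref{mahler} gives $r=1$, so $\zeta=1$. Replacing $z$ by $vz$ shows that $F(z)/F(wz^s)$ is rational.

Now $\hs(n)=w^n\hs(sn)$, and $\hs$ is real. So $w^{2n}=1$ whenever $\hs(n)\neq0$, which means that $\sigma$ is invariant under the rotation by $\xi=w^2$. The same holds for $L_{q_t}\sigma_t$, an average of rotations of $\sigma$. Thus $R_{c_t}(\xi z)=R_{c_t}(z)$ almost everywhere for a continuous measure, hence identically.

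Fix $t$ with $q=q_t>2s$, and write $C=C_{c_t}$. The numbers $C(q-1)$ and $C(q-3)$ are odd, so $\xi^{q-1}=\xi^{q-3}=1$. Suppose that $\xi\neq1$. Then $\xi=-1$, $q$ is odd, and $C(j)=0$ for odd $j$. For even $n$ with $0<n<q$, (\ref{coef}) gives
$$
q\hs(n)=C(n)+C(q-n)=\sum_{a\in\Z/q\Z}(-1)^{c_t(a)+c_t(a+n)}.
$$
The terms of the last sum have product $1$, so the sum is congruent to $q$ mod~$4$.\footnote{This congruence is familiar from the theory of Barker sequences.} As $q$ is odd, this contradicts $\hs(2)=\xi\hs(2s)=-\hs(2s)$.
\end{proof}

\begin{Lemma}\label{times}
There is an infinite set $\ct\subset\N$ such that $s\mid q_t$ for $t\in\ct$, and $q_{t'}/q_t$ is a power of $s$ for all $t<t'$ in $\ct$.
\end{Lemma}
\begin{proof}
Put $h_t(z)=F_t(z)/F_t(w^{q_t}z^s)$. By (\ref{Ft}),
$$
h_t(z^{q_t})=h_0(z)A_t(wz^s)/A_t(z).
$$
So $h_t$ is rational, and its degree as a map of the Riemann sphere is at most $E=\deg h_0+2s$. It is therefore determined by its first $2E+1$ Taylor coefficients. These depend only on the sign $w^{q_t}$ and on the first $2E+1$ coefficients of $F_t$, which are bounded integers. In turn, $h_t$ and $w^{q_t}$ determine $F_t$, since $F_t(0)=1$. Hence $F_t$ is one and the same series $\Phi$ for all $t$ in an infinite set $\ct$.

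Let $t<t'$ belong to $\ct$, and put $M=q_{t'}/q_t$. Both $\Phi(z)/\Phi(z^M)$ and $\Phi(z)/\Phi(w^{q_t}z^s)$ are rational. So, for all $a,b\geq1$, the quotient $\Phi(z^{M^a})/\Phi(\pm z^{s^b})$ is rational for a suitable sign. By Lemma~\ref{mahler} for $x_t$, the smaller of $M^a,s^b$ divides the larger. Let $b/a$ tend to $\theta=\log M/\log s$ from either side. We obtain $v_\ell(M)=\theta v_\ell(s)$ for every prime $\ell$, where $v_\ell$ is the $\ell$-adic valuation.

Fix a prime $\ell\mid s$, and pass to an infinite subset of $\ct$ on which $v_\ell(q_t)$ is constant modulo $v_\ell(s)$. Then $\theta$ is always an integer. Finally, remove the least element of this subset.
\end{proof}

\begin{Lemma}\label{type}
For every $t\in\ct$, the tail $x_t$ is of type $(s,w^{q_t})$.
\end{Lemma}
\begin{proof}
Put $\tau=\sigma_t$ and $\vep=w^{q_t}$. If $s$ is even, then $\vep=1$, so $\vep^s=\vep$ in all cases. By (\ref{exact}), $\tau^{(s^j)}=\tau\ast\delta_{\vep^j}$ for all $j\geq0$. Choose $t'\in\ct$ so that $B=b^t\times\ldots\times b^{t'-1}$ has length $s^k$ with $k\geq2$. Then
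\beq\label{tau}
\tau=R_BL_{s^k}(\tau\ast\delta_{\vep^k}).
\eeq
Take the image under $z\mapsto z^{s^{k-1}}$ and rotate it by $\vep^{k-1}$. By (\ref{rules}), we get
$$
\tau=G\,L_s(\tau\ast\delta_\vep),\qquad G(z)=(\Pi_{s^{k-1}}R_B)(\vep^{k-1}z)=\sum_{|j|<s}g_{|j|}z^j,
$$
with real $g_j$ and $g_0=1$. By iteration,
\beq\label{iter}
\tau=\prod_{0\le j<n}G(\vep^jz^{s^j})\cdot L_{s^n}(\tau\ast\delta_{\vep^n}),\qquad n\geq1.
\eeq
Since $\tau$ is continuous, comparison with (\ref{tau}) gives $R_B(z)=\prod_{j<k}G(\vep^jz^{s^j})$.

The coefficient of $z^{s^k-1}$ in this identity shows that $|g_{s-1}|=1/s$. Thus $R_B(z)=G(z)Q(z^s)$, where the highest term of $Q(z^s)$ is $\pm s^{1-k}z^{s^k-s}$. Comparing the $s$ highest coefficients, we find
$$
C_B(s^k-s+j)=\pm s\,g_j,\qquad0\leq j<s,
$$
with a sign independent of $j$. Let $D$ consist of the first $s$ symbols of $B$. The case $j=0$ says that $B$ ends with $D$ or with its complement, according to that sign. Consequently $C_B(s^k-s+j)=\pm C_D(j)$ with the same sign, and so $G=R_D$. Since $R_D(\vep z)=R_{D_\vep}(z)$, the assertion follows from (\ref{iter}) and (\ref{conv}).
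\end{proof}

\begin{Prop}\label{stab}
Let $x$ be a generalized Morse sequence with a continuous stabilizing sequence $y$, and let $r<s$. Then $\ts^{(r)}$ is singular with respect to every rotation of $\ts^{(s)}$, unless all of the following hold:
\begin{itemize}
\item $m=s/r$ is an integer;
\item some positive power of $m$ is the length of a product of consecutive blocks of $y$;
\item some tail of $y$ is of type $(m,1)$ or $(m,-1)$.
\end{itemize}
In particular, $\Gamma(x)$ is trivial or is generated by one integer.
\end{Prop}
\begin{proof}
By Lemma~\ref{group}, we may assume that $r,s$ are coprime. If $\ts^{(r)}\approx\ts^{(s)}$, then $y$ satisfies (\ref{exact}) by Lemma~\ref{limit}, and Lemmas \ref{r1}--\ref{type} apply to $y$. Finally, a subgroup of $\Q_{>0}$ whose elements greater than $1$ are all integers is discrete in $\R_{>0}$, hence cyclic.
\end{proof}

\section{Blocks of bounded lengths. The exceptional pairs of powers}\label{s5}
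In this section $x$ is not periodic and $p=\sup_tp_t<\infty$. We have to exclude discontinuous stabilizing sequences, and then to return from the stabilizing sequences to $x$ itself. Put $\kappa_t=1-|\hs_t(1)|$.

\begin{Lemma}\label{kappa}
Let $t<t'$ and $\kappa_t,\ldots,\kappa_{t'-1}<1/p$. Put $B=b^t\times\ldots\times b^{t'-1}$ and $M=|B|$, and let $\vep$ be the sign of $\hs_t(1)$. Then
$$
(-1)^{B(j)}=\vep^j\ \ (0\le j<M),\qquad\kappa_{t'}=M\kappa_t,\qquad\hs_t(n)=\vep^n(1-n\kappa_t)\ \ (0\leq n\leq M).
$$
\end{Lemma}
\begin{proof}
By (\ref{coef}),
$$
\vep C_{b^t}(1)+\vep C_{b^t}(p_t-1)\hs_{t+1}(1)=p_t(1-\kappa_t)>p_t-1.
$$
The second term on the left is at most $1$, so the integer $\vep C_{b^t}(1)$ takes its largest possible value $p_t-1$. Hence $(-1)^{b^t(j)}=\vep^j$, and then $\vep^{p_t}\hs_{t+1}(1)=1-p_t\kappa_t>0$. By induction, $(-1)^{B(j)}=\vep^j$ and $\vep^M\hs_{t'}(1)=1-M\kappa_t>0$. The last formula follows from (\ref{coef}), because $C_B(n)=\vep^n(M-n)$.
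\end{proof}

\begin{Lemma}\label{cont}
The sequence $x$ is continuous. If $\Gamma(x)\neq\{1\}$, then so are all its stabilizing sequences.
\end{Lemma}
\begin{proof}
If $\kappa_t=0$, then Lemma~\ref{kappa} applies inductively to all $t'>t$. So $x_t$ is $000\ldots$ or $0101\ldots$, and $x$ is periodic. Hence all $\kappa_t$ are positive. As long as $\kappa_t<1/p$, we have $\kappa_{t+1}=p_t\kappa_t$. Thus $\kappa_t\geq1/p$ infinitely often, and $x$ is continuous by Lemma~\ref{tail}.

Let $s/r\in\Gamma(x)$, $r<s$, and suppose that $\inf_t\kappa_t=0$. Since small values of $\kappa_t$ grow by factors between $2$ and $p$, there are infinitely many $t$ with
$$
\frac1{p^2s}\leq\kappa_t\leq\frac1{ps}.
$$
For such a $t$, let $t'>t$ be the first index with $\kappa_{t'}\geq1/p$. In Lemma~\ref{kappa} we then have $M\geq s$, so $|\hs_t(r)|-|\hs_t(s)|=(s-r)\kappa_t\geq1/(p^2s)$. This contradicts Lemma~\ref{limit}.

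Hence $\inf_t\kappa_t>0$. For a stabilizing sequence $y$, each $\sigma_{y_j}$ is a weak limit of measures $\sigma_t$. So $\sup_j|\hs_{y_j}(1)|<1$, and $y$ is continuous by Lemma~\ref{tail}.
\end{proof}

\begin{Lemma}\label{finite}
If $1<m\in\Gamma(x)$, then $m$ is an integer and the sequence $(\sigma_t)$ takes finitely many values.
\end{Lemma}
\begin{proof}
Let $\Omega$ be the set of stabilizing sequences of $x$, viewed as sequences of blocks. It is the $\omega$-limit set of $(b^t)$ under the shift over a finite alphabet. So it is non-empty and compact, and the shift maps it onto itself. By Lemmas \ref{cont}, \ref{limit}, \ref{r1} and \ref{times}, $m$ is an integer, every $y\in\Omega$ satisfies $\sigma_y=\sigma_y^{(m)}\ast\delta_{\pm1}$, and $m$ divides the length of the product of the first $K$ blocks of $y$ for some $K$. By compactness, one $K$ serves for all $y\in\Omega$.

Let $y\in\Omega$. There is $y'=B\times y\in\Omega$, where $B$ is a product of $K$ blocks. Write $|B|=md$. Then $\sigma_{y'}^{(d)}=\sigma_{y'}^{(md)}\ast\delta_\vep=\sigma_y\ast\delta_\vep$ for some $\vep=\pm1$. Taking the image of $\sigma_{y'}=R_BL_{md}\sigma_y$ under $z\mapsto z^d$, we get
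$$
\sigma_y\ast\delta_\vep=(\Pi_dR_B)L_m\sigma_y.
$$
With $g_j=C_B(dj)/|B|$, this reads
$$
\vep^{mk+j}\,\hs_y(mk+j)=g_j\hs_y(k)+g_{m-j}\hs_y(k+1),\qquad0\leq j<m.
$$
Since $|g_{m-1}|<1$, the case $k=0$, $j=1$ determines $\hs_y(1)$. Since $g_m=0$, the other cases determine $\hs_y(2),\hs_y(3),\ldots$ successively. There are finitely many pairs $(B,\vep)$, so the set $\Sigma=\{\sigma_y:y\in\Omega\}$ is finite.

Every weak limit point of $(\sigma_t)$ belongs to $\Sigma$. Choose $\tau_t\in\Sigma$ with $\sigma_t-\tau_t\to0$ weakly. If a triple $(\tau_t,b^t,\tau_{t+1})$ occurs infinitely often, passing to the limit in (\ref{cut}) shows that $\tau_t=R_{b^t}L_{p_t}\tau_{t+1}$. There are finitely many triples, so this holds for all large $t$. Iterating it and using (\ref{conv}), we get $\tau_t=\sigma_t$ for all large $t$.
\end{proof}

\begin{Prop}\label{bounded}
Let $x$ be a non-periodic generalized Morse sequence with $\sup_tp_t<\infty$. Let $1\leq r<s$ and $m=s/r$.
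\begin{itemize}
\item[(i)] We have $\ts^{(r)}\approx\ts^{(s)}$ if and only if $m$ is an integer and some tail of $x$ is of type $(m,1)$ or $(m,-1)$.
\item[(ii)] We have $\ts^{(r)}\equiv\ts^{(s)}$ if $m$ is an integer and, for some $t$, either $x_t$ is of type $(m,1)$, or $x_t$ is of type $(m,-1)$ and $r/\gcd(r,q_t)$ is even. In all other cases, $\ts^{(r)}\perp\ts^{(s)}$.
\end{itemize}
\end{Prop}
\begin{proof}
Suppose that $\ts^{(r)}\not\perp\ts^{(s)}\ast\delta_u$. Then Lemma~\ref{finite} applies. Using $L_r$ and (\ref{rules}), we find $v$ with $v^r=u$ and $\ts\not\perp\ts^{(m)}\ast\delta_v$. Hence $\sigma\not\perp\sigma^{(m)}\ast\delta_{v\lambda}$ for some $\lambda\in\Lambda$. Take a subsequence of indices $t$ along which $\sigma_t$ is constant and $v^{q_t}\to w$. If $u=1$, then $v$ is a root of unity, and we may assume that $v^{q_t}=w$ along it. By Lemma~\ref{limit},
$$
\sigma_t=\sigma_t^{(m)}\ast\delta_w
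$$
for these $t$. By Lemma~\ref{type} for $x_t$, some tail $x_{t'}$ is of type $(m,\vep)$, where $\vep=w^{q_{t'}/q_t}$. If $u=1$, then $\vep=v^{q_{t'}}$ has order dividing $r/\gcd(r,q_{t'})$. This proves that the conditions in (i) and (ii) are necessary for non-singularity.

Conversely, let $x_t$ be of type $(m,\vep)$. By (\ref{cut}), $\sigma_t^{(m)}$ is the spectral measure of $D_\vep\times D\times D_\vep\times\ldots$ Since $R_{D_\vep}(z^{m^j})=R_D((\vep z)^{m^j})$, we have
\beq\label{self}
\sigma_t^{(m)}=\sigma_t\ast\delta_\vep.
\eeq
By Lemma~\ref{times} for $x_t$, every power of $m$ divides some $q_{t'}$. So $z\mapsto z^m$ maps $\Lambda$ onto $\Lambda$, and $\ts^{(m)}\equiv\sigma^{(m)}\ast\delta_\Lambda$. Let $v^{q_t}=\vep$. By (\ref{self}), the measures $\sigma^{(m)}$ and $\sigma\ast\delta_v$ have the same image under $z\mapsto z^{q_t}$. By the last formula in (\ref{rules}), their convolutions with $\delta_\Lambda$ are equivalent. Thus $\ts^{(m)}\equiv\ts\ast\delta_v$, and
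$$
\ts^{(s)}\equiv\ts^{(r)}\ast\delta_{v^r}.
$$
If $\vep=1$, or if $r/\gcd(r,q_t)$ is even, we can choose $v$ with $v^r=1$.
\end{proof}

\begin{Cor}\label{cases}
Let $x$ be as in Proposition~\ref{bounded}, and let $r<s$.
\begin{itemize}
\item[(a)] If $r\nmid s$, or if $s$ is coprime to all $p_t$, then $\ts^{(r)}\perp\ts^{(s)}$.
\item[(b)] If all $p_t=2$, then $\ts^{(r)}\not\perp\ts^{(s)}$ if and only if, for some $k\geq1$, we have $s=2^kr$ and $b^{t+k}=b^t$ for all large $t$.
\item[(c)] If $x=B\times B\times\ldots$ and $|B|$ is not a perfect power, then $\ts^{(r)}\not\perp\ts^{(s)}$ if and only if $s/r$ is a power of $|B|$.
\end{itemize}
\end{Cor}
\begin{proof}
Suppose that $\ts^{(r)}\not\perp\ts^{(s)}$. Then $m=s/r$ is an integer and (\ref{self}) holds for some $t$. By Lemma~\ref{times}, a positive power of $m$ is a product of consecutive lengths. This gives (a) and the necessity in (c). In (b) it gives $m=2^k$, so $\vep=1$ and $\sigma_{t+k}=\sigma_t$ for all large $t$. The measure $\sigma_t$ determines $b^t$, because $2\hs_t(1)=(-1)^{b^t(1)}(1+\hs_{t+1}(1))$ and $\hs_{t+1}(1)>-1$. Conversely, under the conditions in (b) or (c), a tail of $x$ is of type $(m,1)$.
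\end{proof}

\begin{Remark}
The parity condition in Proposition~\ref{bounded}(ii) cannot be omitted. Take $D=00001$ and $x=D\times D_{-1}\times D\times D_{-1}\times\ldots$ As $C_D(1)\neq0$, the proof of Lemma~\ref{r1} shows that no $\sigma_t$ is invariant under $z\mapsto-z$. So no tail is of type $(5,1)$. Hence $\ts\perp\ts^{(5)}$, whereas $\ts^{(2)}\equiv\ts^{(10)}$.
\end{Remark}

\section{Blocks of unbounded lengths. Realization of all groups of ratios}\label{s6}
Fix a subgroup $H$ of $\Q_{>0}$. We will use long blocks obtained by sampling functions on $\R/\Z$ which are almost invariant under the dilations from $H$. Write $e(u)=\exp(2\pi\sqrt{-1}\,u)$. For $g\in L^2(\R/\Z)$ and $A\subset\Z$, put $\pi_g(A)=\sum_{j\in A}|\widehat g(j)|^2$.

\begin{Lemma}\label{poly}
For every $n\geq1$ and $\vep>0$, there are a real odd trigonometric polynomial $g$ and a finite set $S\subset\Z$ such that $\|g\|_2=1$, $\||g|-1\|_2<\vep$, $\pi_g(S)>0.6$, and for all $1\le r,s\leq n$:
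\begin{itemize}
\item[(a)] if $s/r\in H$, then $\|g(r\,\cdot)-g(s\,\cdot)\|_2<\vep$;
\item[(b)] if $s/r\notin H$, then $\pi_g(\{j:sj+c\in rS\})<0.4$ for every $c\in\Z$.
\end{itemize}
\end{Lemma}
\begin{proof}
Choose $\eta>0$ with $2\sqrt{2\eta}<\vep$. The ratios $s/r\in H$ with $r,s\leq n$ generate a free abelian group of finite rank. Take a large box in this group and clear denominators. This gives a finite set $\Phi$ of positive integers, contained in one coset of $H$, with $|r\Phi\,\triangle\,s\Phi|\leq\eta^3|\Phi|$ for all these pairs $r,s$. For integers $d$ and $K>4n\max\Phi$, put
$$
X(u)=\sqrt{\frac2{d|\Phi|}}\sum_{k=1}^d\sum_{a\in\Phi}\sin(2\pi aK^ku),\qquad S=\{\pm aK^k:a\in\Phi,\ 1\leq k\leq d\}.
$$
Then $\|X\|_2=1$, and $|\widehat X(j)|^2=1/|S|$ for $j\in S$.

As $K\to\infty$, the distribution of $(Ku,\ldots,K^du)$ tends to Haar measure on $(\R/\Z)^d$. By the central limit theorem, the distribution of $X$ is therefore as close as we wish to the standard Gaussian one, if first $d$ and then $K$ is large. Since $\|X\|_2=1$, the first absolute moments also converge. As $0.79<\sqrt{2/\pi}<1$, we can arrange that
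$$
\|X\|_1>0.79,\qquad{\rm Leb}\{|X|\leq\eta\}\leq\eta,\qquad\sqrt{2/d}<0.01.
$$
Let $G$ be the sign of $X$. It is odd, and $|G|=1$ almost everywhere.

If $s/r\in H$, then $\|X(r\,\cdot)-X(s\,\cdot)\|_2^2=|rS\,\triangle\,sS|/|S|\leq\eta^3$. By Chebyshev's inequality, $G(r\,\cdot)$ and $G(s\,\cdot)$ differ on a set of measure at most $2\eta$. So (a) holds for $G$.

Let $S'\subset S$ satisfy $|S\setminus S'|\leq2|S|/d$, and let $X'$ be the part of $X$ with frequencies in $S'$. Then
\beq\label{mass}
\pi_G(S')^{1/2}\geq\int GX'\geq\|X\|_1-\sqrt{2/d}>0.78,\quad\mbox{so}\quad\pi_G(S')>0.608.
\eeq
Now let $s/r\notin H$ and $c\in\Z$. Suppose that $c=rj'-sj$ with $j=\pm aK^k\in S$ and $j'\in S$. This writes $c$ in base $K$ with digits of modulus less than $K/2$, at most two of which are non-zero. The $k$th digit is non-zero, because $sa\notin r\Phi$. Such an expansion of $c$ is unique, so at most two values of $k$ occur. Thus (\ref{mass}) applies to $S'=\{j\in S:sj+c\notin rS\}$, and (b) holds for $G$ with $0.392$ in place of $0.4$. It also applies to $S'=S$.

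It remains to take for $g$ a sufficiently long partial sum of the Fourier series of $G$, divided by its norm.
\end{proof}

\begin{Prop}\label{unbounded}
Let $(p_t)$ be any unbounded sequence of integers $\geq2$, and let $H$ be any subgroup of $\Q_{>0}$. There is a continuous generalized Morse sequence $x$ with $|b^t|=p_t$ such that $\sigma_x$ is singular and $\Gamma(x)=H$. For all $r,s$ with $s/r\in H$, we have $\ts^{(r)}\not\perp\ts^{(s)}$. If moreover $r,s$ are coprime to all $p_t$, then $T^r$ and $T^s$ are measure-theoretically isomorphic.
\end{Prop}
\begin{proof}
{\em The sequence.} For $i\geq1$, let $g_i,S_i$ be given by Lemma~\ref{poly} with $n=i$ and $\vep=\vep_i=10^{-i}$. Let $N_i$ be the degree of $g_i$. We choose $t_1<t_2<\ldots$ and put
$$
\ell_i=p_{t_i},\qquad Q_i=q_{t_i+1},\qquad f_i(n)={\rm sign}\;g_i\big(\lfloor\ell_in/Q_i\rfloor/\ell_i\big),
$$
with ${\rm sign}\,0=1$. Since $g_i$ is continuous and $\||g_i|-1\|_2<\vep_i$, we can take $\ell_i$ so large that
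\beq\label{approx}
\ell_i\geq10^iN_i,\qquad\Big(\frac1{Q_i}\sum_{0\le n<Q_i}|f_i(n)-g_i(n/Q_i)|^2\Big)^{1/2}\leq2\vep_i.
\eeq
Define $b^{t_i}$ by $(-1)^{b^{t_i}(j)}={\rm sign}\;g_i(j/\ell_i)$. It begins with $0$, since $g_i(0)=0$. Let all the other blocks consist of zeros. Then $(-1)^{x(n)}=\prod_if_i(n)$.

{\em Comparison with an infinite convolution.} A periodic sequence $\sum_\lambda a_\lambda\lambda^n$ has spectral measure $\sum_\lambda|a_\lambda|^2\delta_\lambda$. For unit vectors $a,a'$ in $\ell^2$, we have
\beq\label{tv}
\sum_\lambda\big||a_\lambda|^2-|a'_\lambda|^2\big|\leq2\|a-a'\|_2.
\eeq
Let $\rho_k$ be the spectral measure of $f_1\cdots f_k$, with $\rho_0=\delta_1$ and $Q_0=1$. By (\ref{conv}), $\rho_k\to\sigma$ weakly. Let $J_i$ be independent random integers with distributions $\pi_{g_i}$, and let $\nu_i$ be the distribution of $e(J_i/Q_i)$. The numbers $a/Q_{k-1}+j/Q_k$, where $0\leq a<Q_{k-1}$ and $|j|\leq N_k$, are distinct mod~$1$. So the sequence $f_1(n)\cdots f_{k-1}(n)g_k(n/Q_k)$ has spectral measure $\rho_{k-1}\ast\nu_k$. By (\ref{approx}) and (\ref{tv}), $\|\rho_k-\rho_{k-1}\ast\nu_k\|\leq4\vep_k$ in the total variation norm. Summing and passing to the weak limit, we get
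$$
\|\sigma-\nu\|\leq\frac49,\qquad\mbox{where }\nu=\nu_1\ast\nu_2\ast\ldots
$$
The measure $\nu$ is the distribution of $e(\sum_iJ_i/Q_i)$, and it is $\Lambda$-ergodic by Kolmogorov's zero-one law. By (\ref{dich}), for every $l\geq0$,
\beq\label{model}
\ts\equiv\nu\ast\delta_\Lambda\equiv(\nu_{l+1}\ast\nu_{l+2}\ast\ldots)\ast\delta_\Lambda.
\eeq

We will need the following fact about integers $a_i=O(N_i)$:
\beq\label{digits}
\sum_ia_i/Q_i\in\Z\quad\Longrightarrow\quad a_i=0\ \mbox{ for all large }i.
\eeq
Indeed, $Q_l\sum_{i>l}a_i/Q_i$ is then an integer of size $O(10^{-l})$, so it vanishes for all large $l$.

By (\ref{digits}), a point of $\bs$ comes from at most countably many values of $(J_i)$. Each value has probability $0$, since $g_i$ is odd and so the atoms of $\pi_{g_i}$ have mass at most $1/2$. Thus $\nu$ is continuous. For every $l$, it is carried by $\prod_{i\leq l}(2N_i+1)=o(Q_l)$ arcs of length $O(1/Q_l)$, so it is singular. By (\ref{model}), $\sigma$ is continuous and singular.

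{\em Ratios in $H$.} Let $s/r\in H$ and $l=\max(r,s)$. By Lemma~\ref{poly}(a) and (\ref{tv}), the distributions of $rJ_i$ and $sJ_i$ differ by at most $2\vep_i$ in norm for $i>l$. So the images of $\nu_{l+1}\ast\nu_{l+2}\ast\ldots$ under $z\mapsto z^r$ and $z\mapsto z^s$ are at distance less than $1$. By (\ref{model}), $\ts^{(r)}\not\perp\ts^{(s)}$.

{\em Ratios outside $H$.} Let $s/r\notin H$ and $w\in\bs$. By (\ref{model}), it suffices to show that $\nu^{(r)}\perp\nu^{(s)}\ast\delta_w$ for every such $w$. Consider the equation
$$
e\Big(r\sum_ij_i'/Q_i\Big)=w\,e\Big(s\sum_ij_i/Q_i\Big),\qquad|j_i|,|j_i'|\leq N_i.
$$
If it has no solution in integers, the two measures have disjoint supports. Otherwise, by (\ref{digits}), there are integers $k_i$ such that every solution satisfies $rj_i'=sj_i+k_i$ for all large $i$. By the strong law of large numbers and Lemma~\ref{poly}, almost surely the set $\{i:J_i\in S_i\}$ has lower density at least $0.6$, and the set $\{i:sJ_i+k_i\in rS_i\}$ has upper density at most $0.4$. Take a $\sigma$-compact set of full probability consisting of sequences with both properties. No solution has both $(j_i)$ and $(j'_i)$ in this set. Its images under the two sides of the equation are therefore disjoint Borel sets carrying the two measures. Hence $\Gamma(x)=H$.

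{\em Isomorphism of powers.} Regard the $f_i$ as functions on the odometer $Y=\varprojlim\Z/q_t\Z$. In the usual representation of a Morse system on $Y\times\{\pm1\}$ (see \cite{Ke}, \cite{FKLM}), we have
$$
T^r(y,\epsilon)=\Big(y+r,\ \epsilon\prod_if_i(y)f_i(y+r)\Big),
$$
where almost everywhere only finitely many factors differ from $1$. Let $s/r\in H$, with $r,s$ coprime to all $p_t$. Multiplication by $r$ and by $s$ are automorphisms of $Y$. For large $i$ we have $Q_i>2\max(r,s)N_i$, so (\ref{approx}) and Lemma~\ref{poly}(a) give $\|f_i(r\,\cdot)-f_i(s\,\cdot)\|_{L^2(Y)}\leq5\vep_i$. By the Borel-Cantelli lemma, $\psi(y)=\prod_if_i(ry)f_i(sy)$ is defined almost everywhere. The map $(ry,\epsilon)\mapsto(sy,\epsilon\psi(y))$ preserves the measure and conjugates $T^r$ to $T^s$.
\end{proof}

Combining Corollary~\ref{cases}(a) with Proposition~\ref{unbounded} for $H=\Q_{>0}$, we obtain the exact condition on the lengths.

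\begin{Cor}
Let $r,s$ be positive integers, neither of which divides the other, and let $p_t\geq2$. Then $\ts^{(r)}\perp\ts^{(s)}$ holds for every continuous generalized Morse sequence with lengths $(p_t)$ if and only if $(p_t)$ is bounded.
\end{Cor}

\end{document}
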